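\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\IW}{\mathrm{I}_{W}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Foliations of degree three]{The irreducible components of the space of foliations of degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study codimension one foliations of degree three on $\PP^n$ with a rational first integral, and
determine the irreducible components that they fill. Together with the work of da Costa, Lizarbe and Pereira, this shows
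that the space of foliations of degree three on $\PP^n$ has exactly $24$ irreducible components for every $n\ge 3$.
\end{abstract}

\maketitle

\section{Introduction}
Let $n \ge 3$ and $W=H^0(\PP^n,\Omega^1_{\PP^n}(d+2))$. The space of codimension one foliations of degree $d$ on $\PP^n$ is the open subset of
\[
\IW=\big\{\,[\omega]\in\PP(W)\,\vert\,\omega\wedge d\omega=0\,\big\}
\]
formed by the $1$-forms without divisorial zeros. This paper is about its irreducible components when $d=3$.

\medskip

The problem of listing these components motivated the study of the varieties $\IW$ by Pereira and Perrone \cite{PP}. There is one component in degree zero, there are two in degree one
by Jouanolou \cite{J}, and six in degree two by Cerveau and Lins Neto \cite{CL}. For degree three,
da Costa, Lizarbe and Pereira \cite[Theorems A, B, C]{CLP}, building on \cite{CL3,LPT2}, proved the following.
\begin{itemize}
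\item[(A)] A foliation without rational first integral is defined by a closed rational $1$-form without divisorial zeros,
or contains a codimension two foliation of degree at most one.
\item[(B)] Exactly $18$ components have a general element without rational first integral.
\item[(C)] There are at least $24$ components.
\end{itemize}
The classification of the components made of algebraically integrable foliations was left open, as was the question whether their number depends on $n$.
One difficulty is that the degree of a foliation does not bound the degree of its first integral.

\medskip

To state our results we need four {\bf normal forms}. On an affine chart of $\PP^n$, let $x,y,z,w$ be arbitrary polynomials of degree
at most one, let $q$ be a polynomial of degree at most two, and set $\omega=\beta Q\,dP-\alpha P\,dQ$, where
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
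(\alpha,\beta) & P & Q\\ \hline
(2,5) & x^2+y & x^5+\frac52x^3y+\frac{15}{8}xy^2+q\\
(3,4) & x^3+xy+z & x^4+\frac43x(xy+z)+\frac29y^2+w\\
(3,5) & x^3+y & x^5+\frac53x^2y+z\\
(3,7) & x^3+y & x^7+\frac73x^4y+\frac{14}{9}xy^2+z .
\end{array}
\]
The coefficients of $\omega$ have degree at most three. Varying all the choices, we obtain four irreducible subvarieties $\mathrm S(\alpha,\beta)$ of $\IW$.
We write $\mathrm{Rat}(1,4)$ and $\mathrm{Rat}(2,3)$ for the subvarieties obtained in the same way from arbitrary homogeneous polynomials $P,Q$ of
degrees $(\alpha,\beta)=(1,4)$ and $(2,3)$.

\begin{THM}\label{T:1}
Let $\F$ be a codimension one foliation of degree three on $\PP^n$, $n\ge3$, with a rational first integral. Then $\F$ is defined by a logarithmic
$1$-form without divisorial zeros, or is given by one of the four normal forms, or contains a codimension two foliation of degree at most one.
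\end{THM}

An analysis of the last alternative then completes the classification.

\begin{THM}\label{T:2}
For every $n\ge 3$, the space of codimension one foliations of degree three on $\PP^n$ has exactly $24$ irreducible components. Those whose general
element has a rational first integral are
\[
\mathrm{Rat}(1,4),\quad \mathrm{Rat}(2,3),\quad \mathrm S(2,5),\quad \mathrm S(3,4),\quad \mathrm S(3,5),\quad \mathrm S(3,7).
\]
\end{THM}

What we prove is that no other such component exists. The count then follows from (B) and (C). We also obtain a version of (A) with no hypothesis on first integrals.

\begin{COR}
A codimension one foliation of degree three on $\PP^n$, $n \ge 3$, is defined by a closed rational $1$-form without divisorial zeros, or contains a codimension two
foliation of degree at most one, or is given by the normal form $(2,5)$ or $(3,4)$.
\end{COR}
\begin{proof}
Combine (A) with Theorem \ref{T:1}. The normal forms $(3,5)$ and $(3,7)$ are linear pull-backs, either from $\PP^2$ or of a foliation on $\PP^3$
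tangent to $x\partial_x+3y\partial_y+\beta z\partial_z$.
\end{proof}

The proof of Theorem \ref{T:1} starts from an idea of Loray, Pereira and Touzet \cite[Section 3]{LPT}: Halphen's theorem provides
reducible fibers, and these provide subfoliations. On $\PP^3$ we obtain a quadratic vector field tangent to $\F$. Serre's correspondence attaches to it a curve
of degree at most four, and Sections \ref{S:quadratic} and \ref{S:lines} go through the possible curves. Theorem \ref{T:2} is proved in Section \ref{S:linear}.

\section{Pencils with three non-reduced fibers}\label{S:pencils}

\subsection{Tangent vector fields}
Let $S$ be the polynomial ring of $\C^{n+1}$ and $R$ the radial vector field. Throughout, $\F$ is a foliation of degree three with a rational first integral $f$, chosen with irreducible general fiber.
It is defined by a $1$-form $\omega$ with quartic coefficients and without divisorial zeros, and $i_Rd\omega=5\omega$.
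Put
\[
\T=\{\text{polynomial vector fields } u \text{ with } i_ud\omega=0\},
\]
graded by the degree of the coefficients. If $i_u\omega=0$ then $i_ud\omega=h\omega$ with $h \in S$, and $u-hR/5\in\T$. Hence $\T_k=H^0(T_\F(k-1))$.

A homogeneous polynomial $F$ is {\bf invariant} if it divides $\omega\wedge dF$, that is, if its factors define components of fibers of $f$.
Let $\RR\subset S$ be the algebra generated by the invariant polynomials. We have $df=M\omega$, where $M$ has degree $-5$ and is a quotient of invariant polynomials. Thus
$\T$ consists of the fields which kill $f$ and $M$. Set
\[
r=\sum_{c\in\PP^1}\big(\text{number of irreducible components of } f^{-1}(c)\;-\;1\big).
\]

\begin{lemma}\label{L:r}
The maps $\T\to S$, $u\mapsto u(F)/F$, for $F$ invariant, span a vector space of dimension $r$.
\end{lemma}
\begin{proof}
Consider the forms $\theta=\sum c_i\,dF_i/F_i$ with $F_i$ invariant. As $dM/M$ vanishes on $\T$, it suffices to consider those with $\theta(R)=0$.
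Such a form vanishes on $\T$ if and only if $\theta\wedge df=0$. This means that it is the pull-back of a form on $\PP^1$, or that its residue divisor is a combination of fibers.
The quotient by these forms has dimension $r$.
\end{proof}

\subsection{Exotic foliations}
We call $\F$ {\bf exotic} if $f$ has at least three non-reduced fibers. If $\F$ is not exotic, we place the non-reduced fibers over $0$ and $\infty$, and then
$df/f$ has no divisorial zeros.

An exotic foliation has no {\bf integrating factor}, by which we mean a quintic $P$ such that $\omega/P$ is closed. Indeed, $\omega/P$ would be the pull-back of a $1$-form on $\PP^1$
with no zeros and with a pole under each non-reduced fiber. In particular, every linear vector field $X$ preserving an exotic foliation is tangent to it, since otherwise $\omega(X)$ would be an integrating factor.

Halphen's theorem \cite[Section 3]{LPT} says that a pencil on $\PP^n$ with irreducible general member has at most two multiple members.
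So an exotic foliation has $r\ge1$. If $r=1$, there are exactly three non-reduced fibers, and they give a relation
\begin{equation}\label{E:abc}
A^a+B^b=C_1^{\nu_1}C_2^{\nu_2}.
\end{equation}
Here $A,B,C_1,C_2$ are irreducible, $a,b\ge2$, $\gcd(a,b)=\gcd(\nu_1,\nu_2)=1$, and $(\nu_1,\nu_2)\neq(1,1)$. Write $\deg A=kb$ and $\deg B=ka$. Up to a constant,
\begin{equation}\label{E:deg}
\omega=\frac{aB\,dA-bA\,dB}{C_1^{\nu_1-1}C_2^{\nu_2-1}},\quad\text{so}\quad \deg C_1+\deg C_2=5+k(ab-a-b)\ge6 .
\end{equation}
We call $\F$ {\bf special} if it is exotic, $r=1$, one of $C_1,C_2$ is linear, and one of $A,B$ has degree at most three.

\begin{lemma}\label{L:ring}
Let $\F$ be exotic with $r=1$.
\begin{enumerate}
\item[(a)] $\RR$ is factorial of dimension three, and is not a polynomial ring.
\item[(b)] $\dim\RR_1\le1$.
\item[(c)] If $\RR_1\neq0$ and $\dim\RR_2\ge2$, then $\F$ is special.
\end{enumerate}
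\end{lemma}
\begin{proof}
We have $\RR=\C[A,B,C_1,C_2]$. Its fraction field contains $f$, $M$ and a polynomial not killed by $\T$. So it has dimension three and \eqref{E:abc} is the only relation.
In particular it is singular at the origin. The $C_i$ are prime in $\RR$. Since $\gcd(\nu_1,\nu_2)=1$, inverting them gives $\C[A,B,(A^a+B^b)^{-1},D^{\pm1}]$ for a monomial $D$ in $C_1^{\pm 1},C_2^{\pm 1}$.
Nagata's criterion proves (a). If $\RR_1\neq0$, then by \eqref{E:deg} one of the $C_i$ is linear and the other has degree at least five. This gives (b) and (c).
\end{proof}

\begin{lemma}\label{L:normal}
A special foliation is given by one of the four normal forms.
\end{lemma}
\begin{proof}
We have $k=1$. Let $\alpha<\beta$ be the degrees of $A$ and $B$ in increasing order, and let $C_1$ be linear. Then $\deg C_2=\alpha\beta-\alpha-\beta+4>\alpha\beta/2$.
So $\nu_2=1$ and $\nu_1=\alpha+\beta-4\ge2$. In the chart $C_1=1$ we get irreducible polynomials $P,Q$ of degrees $\alpha,\beta$ with $\deg(P^\beta-Q^\alpha)=\deg C_2$.
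Their leading forms are $x^\alpha$ and $x^\beta$ for a linear form $x$. Expand $P^{\beta/\alpha}$ as a series of homogeneous terms of decreasing degrees, with poles only on $x=0$. Then
\[
\deg\,(Q-P^{\beta/\alpha})\le4-\alpha .
\]
Hence the terms of $P^{\beta/\alpha}$ of degree greater than $4-\alpha$ are polynomials, and they determine $Q$ up to a polynomial of degree at most $4-\alpha$.

Suppose $\alpha=3$ and let $P_2$ be the quadratic part of $P$. If $x^2\nmid P_2$, the term of degree two of $P^{\beta/3}$ has the same order along $x=0$ as
$x^{\beta}(P_2/x^3)^{\beta-2}$. So $x\mid P_2$ when $\beta=4$, which gives the normal form $(3,4)$, and $x^2\mid P_2$ when $\beta\ge5$.

In the remaining cases, after translating $x$, we have $P=x^\alpha+y$ with $\deg y\le1$. The functions $1,x,y$ are independent because $P$ is irreducible.
The first pole of $P^{\beta/\alpha}$ then occurs in degree $\beta-(\alpha-1)\lceil\beta/\alpha\rceil$. This is at most $4-\alpha$ only for $(2,5)$, $(3,5)$ and $(3,7)$.
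\end{proof}

\subsection{Lie algebra actions}
Foliations on $\PP^4$ with trivial tangent sheaf were studied in \cite{CD}, where the example $(3,4)$ first appeared. We prove directly what we need about them.

\begin{prop}\label{P:P4}
An exotic foliation on $\PP^4$ with trivial tangent sheaf is special.
\end{prop}
\begin{proof}
The three-dimensional Lie algebra $\mathfrak g=\T_1$ is algebraic, being the annihilator of $f$ and $M$. By Lemma \ref{L:r}, the characters by which it acts on invariant polynomials span a space of dimension $r\ge1$.
Thus $\mathfrak g$ is solvable and $\RR$ has transcendence degree $r+2$. Write $\mathfrak g=\mathfrak t\ltimes\mathfrak u$, with $\mathfrak t$ a torus and $\mathfrak u$ the ideal of nilpotent elements.
Then $\RR=S^{\mathfrak u}$, which has transcendence degree $5-\dim\mathfrak u$. So $\dim\mathfrak t=r$.

Suppose $r\ge2$. Every linear symmetry is tangent to $\F$, so $\mathfrak t+\C R$ is a maximal torus of the normalizer of $\mathfrak u$ in $\mathfrak{gl}_5$. This excludes $\mathfrak u=0$.
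Hence $r=2$ and $\mathfrak u$ is spanned by a nilpotent matrix with two Jordan blocks, and the radial field of each block is tangent to $\F$.
A block of size one would give $\T_0\neq0$. So the nilpotent field is $x_0\partial_{x_1}+x_1\partial_{x_2}+y_0\partial_{y_1}$. With $J=x_0y_1-x_1y_0$ and $D=x_1^2-2x_0x_2$, the function $J^2/(y_0^2D)$ is a first integral.
Then $y_0JD$ is an integrating factor, a contradiction.

Thus $r=1$ and $\mathfrak u$ is abelian of dimension two. By Lemma \ref{L:ring}(b), the linear forms killed by $\mathfrak u$ are the multiples of one form $x_0$.
So $\C^5$ is a cyclic module over the local algebra generated by $\mathfrak u$, and we identify it with this algebra. Let $\mathfrak m$ be its maximal ideal. The two components of
$\xi\mapsto x_0^4\log(\xi/x_0)\in\mathfrak m/\mathfrak u$ are quartics in $S^{\mathfrak u}$, and together with $x_0$ they are algebraically independent. One of the $C_i$ is $x_0$ and the other has degree at least five.
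Therefore $kb,ka\le4$, and $\F$ is special.
\end{proof}

The next lemma will transport invariant polynomials to spaces on which a Lie algebra acts.

\begin{lemma}\label{L:ext}
Give positive weights to the coordinates of $\C^N$. Let $\phi:\C^4\to\C^N$ be a graded polynomial map, $\mathfrak g$ a Lie algebra of polynomial vector fields on $\C^N$ preserving degrees, and $\chi$ a character of $\mathfrak g$.
Assume that $\operatorname{im}d\phi_x+\mathfrak g(\phi(x))=\C^N$ outside a set of codimension two. Let $F\in S$ be homogeneous and such that, for general $x$,
\[
d\phi_x(e)=X(\phi(x)),\ X\in\mathfrak g\quad\Longrightarrow\quad dF_x(e)=\chi(X)F(x).
\]
Then $F=\tilde F\circ\phi$ for a unique polynomial $\tilde F$ with $X\tilde F=\chi(X)\tilde F$ for all $X \in \mathfrak g$.
\end{lemma}
\begin{proof}
Integrate $\mathfrak g$ and $\chi$ to a local group and a character of it. For $x$ outside the exceptional set, $(g,x)\mapsto g\phi(x)$ is a submersion near $(1,x)$, and $\chi(g)F(x)$ is constant on its fibers.
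This defines a unique germ $\tilde F$ at $\phi(x)$. Its Taylor coefficient at a monomial of weight $j$ is a holomorphic function of $x$, homogeneous of degree $\deg F-j$.
By Hartogs' theorem it vanishes for $j>\deg F$.
\end{proof}

\section{Quadratic vector fields and their zeros}\label{S:quadratic}

This section and most of the next are devoted to the following statement.

\begin{prop}\label{P:main}
An exotic foliation on $\PP^3$ with $\T_1=0$ is special.
\end{prop}

We assume its hypotheses until the end of Subsection \ref{SS:deg}. In particular no non-zero element of $\T_2$ has divisorial zeros.

\subsection{The curve of a quadratic field}
Write $d\omega=i_\Pi\vol$. The bivector $\Pi$ has cubic coefficients, no divisorial zeros and zero divergence. Recall that
\[
\dv(X\wedge Y)=[X,Y]+\dv(X)\,Y-\dv(Y)\,X .
\]
For $F$ invariant, $v_F=\Pi(dF)/F$ is an element of $\T_2$ of zero divergence. By Lemma \ref{L:r} these fields span a space of dimension $r$. Fix a non-zero one and call it $v$.

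For $u\in\T$ write $u\wedge v=\theta(u)\Pi$. The kernel of $\theta$ is $Sv$, and its image is
\[
I=\{g\in S\,\vert\, g\Pi=u\wedge v\text{ for a polynomial field }u\}.
\]
This ideal is proper because $\T_1=0$. It contains the coefficients $v(x_i)=\pm\theta(\Pi(dx_i))$ of $v$. Since $\T$ is reflexive, $S/I$ has positive depth at all primes of height at least three.
So $I$ is unmixed and defines a curve $Y\subset\PP^3$. It is contained in the purely one-dimensional part $Z$ of the scheme defined by the coefficients of $v$. Note that $r\le\dim\T_2=1+\dim I_1$.

Choose coprime homogeneous elements $\theta(u),\theta(u')$ of $I$, and put $\xi=u/\theta(u)$ and $\xi'=u'/\theta(u')$. Then $\Pi=\xi\wedge v=\xi'\wedge v$, so $\xi-\xi'=hv$ for a rational function $h$.
From $\dv\Pi=0$ we see that $[\xi,v]$ and $[\xi',v]$ are multiples of $v$.

\begin{lemma}\label{L:ker}
If $r=1$, then $\RR$ is the kernel of $v$ on $S$. In particular $v$ does not have two independent linear first integrals.
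\end{lemma}
\begin{proof}
On $\ker v$ the derivations $\xi$ and $\xi'$ agree, so they define a derivation of $\ker v$ which preserves degrees. We have $\Pi(dF)=\xi(F)v-v(F)\xi$, and every $v_F$ is a multiple of $v$.
So the invariant polynomials are exactly the homogeneous eigenvectors of this derivation. Its nilpotent part is a derivation which kills $\RR$. It is zero because $\ker v$ is algebraic over $\RR$.
\end{proof}

Let $\mathcal N$ be the module of polynomial $1$-forms which vanish on $v$.

\begin{lemma}\label{L:N}
If $\alpha\in\mathcal N$ and $\lambda:\mathcal N\to S$ is $S$-linear, then $\lambda(i_vd\alpha)\in I$. In particular, suppose that at the generic point of a component of $Y$ we have $v=g_1\xi_1+g_2\xi_2$,
with $g_1,g_2$ a regular sequence. Then $d\alpha(\xi_1,\xi_2)$ vanishes on that component.
\end{lemma}
\begin{proof}
The forms $L_\xi\alpha$ and $L_{\xi'}\alpha$ vanish on $v$, and their difference is $h\,i_vd\alpha$. With $c=\lambda(i_vd\alpha)$ we get
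\[
c\,\xi-\lambda(L_\xi\alpha)\,v=c\,\xi'-\lambda(L_{\xi'}\alpha)\,v .
\]
The two sides have coprime denominators, so this field is polynomial. Its wedge product with $v$ is $c\Pi$. For the last assertion, localize and take $\lambda(\alpha)=\alpha(\xi_1)/g_2$.
\end{proof}

\subsection{Two criteria}
Let $z$ be a linear form and $\partial$ a constant vector field, both non-zero, and let $\partial^\perp$ be the space of linear forms killed by $\partial$.
Consider a field $\eta=X+(q/z)\partial$, with $X$ linear and $q$ a quadric not divisible by $z$. We call it {\bf projectable} if $\dv(z\eta)=0$ and $X(\partial^\perp)\subset\partial^\perp$.

Take a basis $y_1,y_2,y_3$ of $\partial^\perp$ and a quadric $\zeta$ with $\partial\zeta=z$. The map $\phi=(y_1,y_2,y_3,\zeta)$ has Jacobian $z$ up to a constant. A projectable $\eta$ preserves $z\,\vol$, so the quadric
$\eta\zeta+\tr(X|_{\partial^\perp})\,\zeta$ is killed by $\partial$. Hence $\eta$ descends to a polynomial field on the target of $\phi$, which preserves degrees for the weights $(1,1,1,2)$.
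The transversality assumption of Lemma \ref{L:ext} holds outside $\{z=q=0\}$.

\begin{lemma}\label{L:proj}
If $r=1$ and $v/z$ is projectable, then $\F$ is special.
\end{lemma}
\begin{proof}
By Lemmas \ref{L:ext} and \ref{L:ker}, $\RR$ is the kernel of $\eta=v/z$ on $\C[y_1,y_2,y_3,\zeta]$. The semisimple and nilpotent parts $\eta_s,\eta_n$ both kill $\RR$, so they are collinear.
If $\eta_s\neq0$, it has an eigenvector with non-zero eigenvalue which is killed by $\eta_n$, and so $\eta_n=0$. Then $\RR$ is a positively graded toric ring.
A factorial ring of this kind is a polynomial ring, contradicting Lemma \ref{L:ring}(a).

So $\eta$ is nilpotent. By Lemma \ref{L:ring}(b) it has a single Jordan block on $\partial^\perp$. In a suitable basis it kills $y_1$ and $y_2^2-2y_1y_3$, and Lemma \ref{L:ring}(c) applies.
\end{proof}

\begin{lemma}\label{L:affine}
Suppose that $r=1$ and that $\omega=\omega_0+w\omega_1+\Delta\,dw$ in linear coordinates $(w,x,y,z)$, where $\omega_0,\omega_1,\Delta$ involve only $x,y,z$. Then $\F$ is special.
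\end{lemma}
\begin{proof}
The quartic $\Delta$ is non-zero since $\T_0=0$. The leaves are the graphs of the solutions $w$ of an inhomogeneous linear equation, and these are algebraic over $K=\C(x,y,z)$.
Averaging conjugates gives a solution $w_0\in K$. A non-zero solution $g$ of the homogeneous equation has rational logarithmic derivative, so $g^j\in K$ for some minimal $j \ge 1$. We may take $f=(w-w_0)^j/g^j$.

The fibers over $\C^*$ have reduced components involving $w$, so the multiple fibers are those over $\infty$ and $0$. Thus we may assume that $A$ does not involve $w$, that $B$ has degree one in $w$,
that $\nu_2=1$, and that $C_1$ does not involve $w$. Differentiating \eqref{E:abc} shows that $C_1^{\nu_1}$ divides $\partial_wB$. By \eqref{E:deg}, $AC_1$ divides $\Delta$.

So $\F$ is special unless $\deg A=\deg C_1=2$. In that case $b=2$ and $a$ is odd, so $A$ is a square in the normal ring $S/(C_1)$. Write $A=l^2+cC_1$.
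The field $v_{C_1}$ corresponds to a non-zero multiple of $dA\wedge dB\wedge dC_1/C_1^{\nu_1}$. It is therefore divisible by $l$, which is impossible.
\end{proof}

\subsection{Non-planar curves}

\begin{lemma}\label{L:cubic}
Suppose $r=1$ and $\deg Z\ge3$. Assume that $Y$ is not planar, or that $Y$ is a line and $Z$ has a component not supported on a line. Then $\F$ is special.
\end{lemma}
\begin{proof}
By Lemma \ref{L:ker} the coefficients of $v$ span at least three dimensions. So $Z$ is not a complete intersection of two quadrics, and is linked by two quadrics to a line.
Its ideal is then generated by the minors of a $2\times3$ matrix of linear forms. In suitable coordinates $v(x_0)=0$ and $v=\alpha\times\beta$, where $\alpha,\beta$ are $1$-forms in $dx_1,dx_2,dx_3$ with linear coefficients.
By Hilbert--Burch, $\mathcal N$ is free on $dx_0,\alpha,\beta$.

Let $\mathbf a,\mathbf b$ be the curls of $\alpha,\beta$ in the variables $x_1,x_2,x_3$. They are constant vectors. Modulo $dx_0$ we have $i_vd\alpha=\beta(\mathbf a)\alpha-\alpha(\mathbf a)\beta$, and similarly for $\beta$.
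By Lemma \ref{L:N}, the values of $\alpha$ and $\beta$ on $\mathbf a$ and $\mathbf b$ lie in $I_1$.

Suppose that $\mathbf a,\mathbf b$ are independent. Then the quadric $\alpha(\mathbf a)\beta(\mathbf b)-\alpha(\mathbf b)\beta(\mathbf a)$ is a non-zero combination of coefficients of $v$. So $I_1\ne0$, $Y$ is a line, and this quadric is a pair of planes through $Y$.
One of the planes contains a curve of degree at least three on which $v$ vanishes. Then $v$ vanishes on this plane, a contradiction.
Hence a non-zero combination of $\alpha$ and $\beta$ is, modulo $dx_0$, the differential of a quadric. Apply Lemmas \ref{L:ker} and \ref{L:ring}(c).
\end{proof}

\begin{lemma}\label{L:double}
Suppose that $r=1$ and that $I$ is contained in the ideal $\mathfrak p$ of a line. Assume $v\equiv Q\,\partial \bmod \mathfrak p^2$, where $Q\in\mathfrak p$ is a quadric of rank four and $\partial\neq0$ is constant. Then $\F$ is special.
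\end{lemma}
\begin{proof}
From $\dv v=0$ we get $\mathfrak p_1\subset\partial^\perp$. Put $\delta=\partial Q\neq0$ and $V=v(\partial^\perp)\subset\mathrm{Sym}^2\mathfrak p_1$.
If the elements of $V$ have a common linear factor $z$, then $v/z$ is projectable and we are done. Otherwise $V$ contains $s^2$ and $t^2$ for some basis $s,t$ of $\mathfrak p_1$.

Write $s^2=v(y_1)$ and $t^2=v(y_2)$ with $y_i\in\partial^\perp$. Choose a linear form $y$ with $\partial y=1$. We may take $Q=v(y)=sg+th$, where $s,t,g,h$ are coordinates. Then
\[
\alpha=(sg-th)\,dy-g^2dy_1+h^2dy_2\in\mathcal N .
\]
The field $\bar v=v-Q\partial$ depends only on $(s,t)$. Substituting $t=(Q-sg)/h$ gives $v=Q\xi_1+s^2\xi_2$, where $\xi_1=\partial$ and $\xi_2=\bar v(h,-g)/h^2$ along the line. Along the line we also have
\[
i_\partial d\alpha=-g\,ds+h\,dt-2g(\partial g)\,dy_1+2h(\partial h)\,dy_2 .
\]
So Lemma \ref{L:N} amounts to $v(st)=-2\delta\,st$.

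If $V=\langle s^2,t^2\rangle$, this forces $v(s)=-2(\partial g)s^2$ and $v(t)=-2(\partial h)t^2$, whence $\dv v=-3\delta$.
If $\dim V=3$, the identity holds for every basis $s,t$. Then $v(s)=-\delta s$ and $v(t)=-\delta t$, whence $\dv v=-2\delta$. Both are contradictions.
\end{proof}

\begin{lemma}
If $Y$ is not planar, then $\F$ is special.
\end{lemma}
\begin{proof}
Here $r=1$. By Lemma \ref{L:cubic} we may assume that $Y=Z$ has degree two. A non-planar double line has ideal $(s^2,st,t^2,sg+th)$, with $g,h$ coprime forms of positive degree in the other two variables.
As $\deg Z=2$, not all the coefficients of $v$ lie in $(s,t)^2$. So $g,h$ are linear and Lemma \ref{L:double} applies.

It remains to exclude two skew lines $\PP(E_1),\PP(E_2)$. In this case $v(x+y)=b(x\otimes y)$ for a linear map $b:E_1\otimes E_2\to E_1\oplus E_2$. Its rank is at least three by Lemma \ref{L:ker}.
Its kernel contains no decomposable tensor, for otherwise $Z$ would contain a third line. Let $K_ay$ be the $E_2$-component of $b(a\otimes y)$. From $\dv v=0$ we get $\tr K_a=0$.
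By Lemma \ref{L:N}, the bracket of the fields $b(a\otimes y)$ and $b(a'\otimes y)$ lies in their span along $E_2$. That is,
\[
a'\otimes K_ay-a\otimes K_{a'}y\in E_1\otimes y+\ker b .
\]
If $b$ is injective, every $K_a$ is scalar, hence zero. Otherwise identify $E_1$ with $E_2$ so that $\ker b=\bigwedge^2E_2$. Then $K_ay=K_ya$, and taking $a=y$ shows that $K_yy$ is a multiple of $y$.
So $K_ay=l(a)y+l(y)a$ for a linear form $l$, and $\tr K_a=3l(a)$ gives $K=0$ again. Thus $v$ has two linear first integrals, a contradiction.
\end{proof}

\subsection{Conics}
Suppose $I=(z,q_2)$ with $q_2$ a quadric. Then $v=zX_2+q_2\partial$ and $z\Pi=u\wedge v$. Reducing modulo $z$ shows that $u=zX_1+q_1\partial$. So
\begin{equation}\label{E:conic}
\Pi=z\,\eta_1\wedge\eta_2,\qquad v=z\eta_2,\qquad \eta_i=X_i+(q_i/z)\,\partial ,
\end{equation}
and $\T_2=\langle z\eta_1,z\eta_2\rangle$. Whenever \eqref{E:conic} holds, $q_1$ and $q_2$ are linearly independent modulo $z$, since $\T_1=0$. In the present case they are even coprime modulo $z$.
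Indeed, if $q_i\equiv ll_i$, then $l_2\eta_1-l_1\eta_2$ is polynomial and $l_2\in I$. So the following lemma, which we will use again later, settles the case of a conic.

\begin{lemma}\label{L:conic}
Assume \eqref{E:conic}, and assume that every $v_F$ lies in $\langle z\eta_1,z\eta_2\rangle$. Put $l=\dv(z\eta_1)$.
If $l$ divides both $q_1$ and $q_2$ modulo $z$, assume also that $\partial z=0$. Then $\F$ is special.
\end{lemma}
\begin{proof}
Congruences are modulo $z$, and a prime denotes the derivative along $\partial$. The equation $\dv\Pi=0$ reads
\begin{equation}\label{E:br}
\eta_2\eta_1=\eta_1\eta_2+(l/z)\,\eta_2 .
\end{equation}
For $y\in\partial^\perp$, the function $\eta_iy$ is linear. Put $c_i(y)=(\eta_iy)' \in \C$. The polar part of \eqref{E:br} applied to $y$ is
\begin{equation}\label{E:R}
c_2(y)\,q_1-c_1(y)\,q_2\equiv-l\,\eta_2y .
\end{equation}

Suppose $r=2$. Then $l=0$ and $c_1=c_2=0$, so the $\eta_i$ commute and are projectable. The invariant polynomials are common eigenvectors. By Lemma \ref{L:ext} they are polynomials in $y_1,y_2,y_3,\zeta$,
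and by Lemma \ref{L:r} four of them are algebraically independent. So the nilpotent parts of the $\eta_i$ vanish, and we can choose $y_1,y_2,y_3,\zeta$ to be eigenvectors. Their product is then an integrating factor, a contradiction.

Thus $r=1$, and by Lemma \ref{L:proj} it suffices to prove $c_2=0$. Suppose $c_2\neq0$, so that $l\not\equiv0$. If $z'=0$, computing divergences gives
\begin{equation}\label{E:dv}
q_1'+\eta_1z\equiv l,\qquad q_2'+\eta_2z\equiv0 .
\end{equation}

\emph{Case $c_1=\gamma c_2$.} By \eqref{E:R}, $\eta_2$ maps the plane $\ker c_2$ to $\C z$. By Lemma \ref{L:ker} there is $k\in\ker c_2$ with $\eta_2k=z$, and so $z'=0$.
Choose $y$ with $c_2(y)=1$ and put $l_0=\eta_2y$, $\sigma=c_2(z)$ and $\mu=c_2(\eta_1k)$. Then $\eta_2z\equiv\sigma l_0$. Applying \eqref{E:br} to $k$ gives $\eta_1z+l\equiv\mu l_0$, whence $l'=\mu-\gamma\sigma$.
Now differentiate $q_1-\gamma q_2\equiv-ll_0$ and use \eqref{E:dv}:
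\[
2l-\mu l_0+\gamma\sigma l_0\equiv-l'l_0-l .
\]
So $3l\equiv0$, a contradiction.

\emph{Case $c_1,c_2$ independent.} By \eqref{E:R}, $q_i\equiv ll_i$, so $z'=0$ by assumption, and
\begin{equation}\label{E:R2}
\eta_2y\equiv c_1(y)\,l_2-c_2(y)\,l_1\qquad(y\in\partial^\perp).
\end{equation}
Differentiating gives $l_2'=0$ and $l_1'=-1$. The first congruence of \eqref{E:dv} now yields $c_1(z)=3l'$, while the second, compared with \eqref{E:R2}, yields $c_1(z)=-l'$. Hence $l'=0$.
It follows that $\eta_2z=\nu z$ for a constant $\nu$, and that $k=\eta_1z\equiv2l$. By \eqref{E:br}, $\eta_2k=\nu(k+l)\equiv\frac32\nu k$, and $\nu\neq0$ by Lemma \ref{L:ker}.
Then \eqref{E:R2} shows that $c_1(k)\neq0$ and that $l_2$ is proportional to $l$ modulo $z$.

So $s=\eta_1k$ has $s'\neq0$, and we can use coordinates $(z,k,s,y)$ with $y\in\partial^\perp$. By \eqref{E:br} again,
\[
\eta_2s-\tfrac32\nu s\in\C(z,k),\qquad \eta_2(\eta_1s)-\tfrac32\nu\,\eta_1s\in\C(z,k,s).
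\]
The first relation and $\dv v=0$ give $\partial_y(\eta_2y)=-5\nu$. Hence $\partial_yl_1\neq0$ by \eqref{E:R2}, and $g=\partial_y(\eta_1s)$ is a non-zero element of $\langle1,k/z\rangle$.
The derivative of the second relation with respect to $y$ is $\eta_2g=\frac{13}{2}\nu g$. But the eigenvalues of $\eta_2$ on $\langle1,k/z\rangle$ are $0$ and $\nu/2$.
\end{proof}

\section{Lines and the proof of Theorem \ref{T:1}}\label{S:lines}

If $Y$ is planar then $\deg Y\le2$, because $v$ has no divisorial zeros. So it remains to consider $I=(x_1,x_2)$. Write $v=x_1\xi_2-x_2\xi_1$ with linear fields $\xi_i$, and
$x_1\Pi=u\wedge v$, $x_2\Pi=u'\wedge v$. Then $x_2u-x_1u'=-x_3v$ for a linear form $x_3$, and so $u=x_3\xi_1-x_1\xi_3$ for a linear field $\xi_3$. Therefore
\[
\Pi=x_1\,\xi_2\wedge\xi_3+x_2\,\xi_3\wedge\xi_1+x_3\,\xi_1\wedge\xi_2 .
\]
The $x_i$ are independent because $1\notin I$. Let $p \in \C^4$ span their common kernel. We are free to apply one and the same linear substitution to the $x_i$ and the $\xi_i$, to rescale all the $\xi_i$,
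and to replace $\xi_i$ by $\xi_i+x_i\mathbf c$ with $\mathbf c$ constant.

Let $X_i$ be the matrix of $\xi_i$ and $\tau_i$ its trace, so that $[\xi_i,\xi_j]$ has matrix $X_jX_i-X_iX_j$. Define, together with their cyclic permutations,
\begin{equation}\label{E:m}
u_1=x_2\xi_3-x_3\xi_2,\qquad m_1=-\dv u_1=\xi_2x_3-\xi_3x_2+\tau_2x_3-\tau_3x_2 .
\end{equation}
The $u_i$ form a basis of $\T_2$, with $u_3=v$ and $m_3=0$. The equation $\dv\Pi=0$ reads
\begin{equation}\label{E:I}
x_1[\xi_2,\xi_3]+x_2[\xi_3,\xi_1]+x_3[\xi_1,\xi_2]=m_1\xi_1+m_2\xi_2 .
\end{equation}

\subsection{Extension to $\PP^4$}
Assume first that $m_1(p)=m_2(p)=0$, and write $m_k=\sum_ic_{ki}x_i$. Add a coordinate $t$ and put $\hat\xi_k=\xi_k+x_k\partial_t$.
By \eqref{E:m}, \eqref{E:I} and the exactness of the Koszul complex, there are $\mathbf w_1,\mathbf w_2,\mathbf w_3\in\C^5$ such that, cyclically,
\[
[\xi_2,\xi_3]+(\xi_2x_3-\xi_3x_2)\partial_t-\sum_kc_{k1}\hat\xi_k=x_2\mathbf w_3-x_3\mathbf w_2 .
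\]
So the linear fields $\tilde\xi_i=\hat\xi_i-t\mathbf w_i$ on $\C^5$ satisfy, cyclically,
\[
[\tilde\xi_2,\tilde\xi_3]=\sum_kc_{k1}\tilde\xi_k+t\,\mathbf k_1,\qquad \mathbf k_i\in\C^5 .
\]
On $t=0$, the Jacobi identity becomes
\begin{equation}\label{E:J}
\sum x_i\mathbf k_i=\sum J_k\hat\xi_k ,
\end{equation}
where $J=c\,\delta=c^{T}\delta$ and $\delta=(c_{23}-c_{32},\,c_{31}-c_{13},\,c_{12}-c_{21})$. As $m_3=0$, we have $J_3=0$ and
$\sum J_ix_i=c_{23}m_1-c_{13}m_2$.

\begin{lemma}
If $m_1(p)=m_2(p)=0$ and $J=0$, then $\F$ is special.
\end{lemma}
\begin{proof}
By \eqref{E:J} the $\tilde\xi_i$ span a Lie algebra. Contracting the volume form of $\C^5$ with them and with the radial field gives an integrable $1$-form, whose restriction to $t=0$ is a non-zero multiple of $\omega$.
So it has no divisorial zeros, and it defines a foliation $\tilde\F$ on $\PP^4$ with trivial tangent sheaf.

Let $F$ be invariant and write $v_F=-\sum\chi_ku_k$. Then $\sum\chi_km_k=0$, so $\chi$ is a character. Since $\Pi(dF)=-\sum\xi_k(F)u_k$, we have $\xi_kF=\chi_kF+x_kG$ for some $G \in S$.
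By Lemma \ref{L:ext}, $F$ extends uniquely to an eigenvector $\tilde F$. This extension is multiplicative, and it is linear on the pencil defining $f$. So $\tilde\F$ has a rational first integral whose
fibers factor exactly as those of $f$ do. Apply Proposition \ref{P:P4}.
\end{proof}

\subsection{The obstructed cases}\label{SS:deg}
In the remaining cases evaluate \eqref{E:I}, respectively \eqref{E:J}, at $p$. After a linear change of $x_1,x_2$ we get $\xi_1(p)=0$ and $m_2(p)=0$. Put $\lambda=m_1(p)$. There are two possibilities:
\begin{equation}\label{E:alt}
\lambda\neq0,\qquad\text{or}\qquad\lambda=0\ \text{ and }\ c_{23}m_1-c_{13}m_2\in\C^*x_1 .
\end{equation}
In both, every $v_F$ lies in $\langle u_2,u_3\rangle$. Moreover $r=1$ unless $\lambda\neq0$ and $m_2=0$.

Rename $(x_1,x_2,x_3)=(z,x,y)$ and choose a fourth coordinate $w$ with $w(p)=1$. Using the vector $\mathbf c$, we make the coefficients of $\xi_1$ depend only on $x$ and $y$.
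Put $e=X_2p$ and $e'=X_3p$. By \eqref{E:m}, $z(e)=z(e')=0$. Let $N$ be the endomorphism $xe'-ye$ of the plane $U=\{z=0\}/\C p$. Then $\tr N=-\lambda$.
The terms of \eqref{E:I} in $wx$ and $wy$ give
\begin{equation}\label{E:N}
X_1(N-\lambda)=m_2\,e\qquad\text{on }U .
\end{equation}

If $N=0$, then $\lambda=0$, $r=1$, and every $X_i$ preserves $\C p$. So $\omega$ has the shape required in Lemma \ref{L:affine}. From now on $N\ne0$. Note that $X_1\neq0$, since $v$ has no divisorial zeros.

\begin{lemma}
If $X_1$ has rank one, then $\F$ is special.
\end{lemma}
\begin{proof}
Write $\xi_1=h\,\partial$. Then \eqref{E:conic} holds with $z\eta_1=u_2$, $q_1=yh$, $q_2=-xh$ and $l=-m_2$. By Lemma \ref{L:conic} we only need to show that $\partial z=0$ when $m_2$ is a non-zero multiple of $h$ on $U$.
If $e\neq0$, then \eqref{E:N} shows that $\partial$ is a multiple of $e$, as wanted. If $e=0$, then \eqref{E:N} shows that $\lambda$ is an eigenvalue of $N=xe'$, whose eigenvalues are $0$ and $-\lambda$.
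So $\lambda=0$, $N$ is nilpotent, and $h$ is a multiple of $x$. Then $c_{23}=0$, and \eqref{E:alt} gives $m_2\in\C z$, a contradiction.
\end{proof}

Suppose now that $X_1$ is injective on $U$. We have $N\neq\lambda$, because $N\neq0$ and $\tr N=-\lambda$. By \eqref{E:N}, $N-\lambda$ has rank one and $m_2\neq0$ on $U$. In particular $r=1$.

\begin{lemma}
If $X_1$ has rank two and $\lambda\neq0$, then $\F$ is special.
\end{lemma}
\begin{proof}
Scale so that $\lambda=1$. The eigenvalues of $N$ are $1$ and $-2$. So $u_1$ vanishes at $p$ with eigenvalues $0,0,1,-2$. Let $\gamma$ be its stable curve at $p$, with a parameter $\sigma$ such that $u_1=-2\sigma\partial_\sigma$ on $\gamma$.
Suppose that a differential form vanishes at $p$ and that its Lie derivative along $u_1$ vanishes at all points of $\gamma$. Then the form vanishes at all points of $\gamma$.
Indeed, a leading term of order $j\ge1$ in $\sigma$ would make $2j$ a sum of some of the four eigenvalues.

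This applies to $d\omega$, so $\Pi=0$ on $\gamma$. It then applies to $i_v\vol$, because
\[
[u_1,v]+\dv(u_1)\,v=\dv\big(\theta(u_1)\Pi\big)=\Pi\big(d\theta(u_1)\big).
\]
Hence the image of $\gamma$ in $\PP^3$ is Zariski dense in a component $\Gamma$ of $Z$ on which $\Pi$ vanishes. If $\Gamma$ is not a line, apply Lemma \ref{L:cubic}.

If $\Gamma$ is a line, it lies in $z=0$, where $v=-x\xi_1$. So $\Gamma=Y$, and $\partial_y$ is an eigenvector of $N$ for $-2$. By \eqref{E:N}, $\xi_1=cy\,e$ on $Y$ with $c\neq0$.
As $\Pi=y\,\xi_1\wedge\xi_2$ vanishes on $Y$, there we have $\xi_2=h\,e$ with $h(p)=1$. Thus $v\equiv(zh-cxy)\,e$ modulo $(x,z)^2$, and Lemma \ref{L:double} applies.
\end{proof}

The last case is a direct computation.

\begin{lemma}
It is not possible that $X_1$ has rank two, $N\neq0$ and $\lambda=0$.
\end{lemma}
\begin{proof}
By \eqref{E:alt}, $c_{23}\neq0$. Adding a multiple of $z$ to $x$ changes $m_1$ by a multiple of $m_2$, while adding multiples of $x,z$ to $y$ changes neither. So we can arrange
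\[
m_1=\kappa z,\qquad m_2=y+\mu z,\qquad\kappa\neq0 ,
\]
and we may still add a multiple of $z$ to $y$. From \eqref{E:N} and $\tr N=0$ we get $e'=\epsilon p$, $y(e)=0$ and $X_1e=-e$. Choose $p$ and $w$ so that $e=\partial_x$.
The term of \eqref{E:I} in $wz$ gives $X_3\partial_x=\epsilon'\partial_x$ with $\epsilon'=\epsilon+\mu$. Put
\[
\mathbf b=X_1\partial_y,\quad (\mathbf f,\mathbf k,\mathbf g)=(X_2\partial_x,X_2\partial_y,X_2\partial_z),\quad(\mathbf q,\mathbf h)=(X_3\partial_y,X_3\partial_z),
\]
and denote coordinates by subscripts. From \eqref{E:m} and $\tau_2=f_x+k_y+g_z$ we obtain
\begin{gather*}
f_z=b_y-2,\quad k_z=b_x,\quad q_z=2b_y,\quad h_z+f_y=\epsilon'+\mu,\\
g_z=-\tau_2,\quad f_x=2\tau_2-k_y,\quad q_x=\tau_2+k_y,\quad\kappa=g_y-h_x .
\end{gather*}
The terms of \eqref{E:I} in $xy$, $y^2$, $xz$, $yz$ and $z^2$ are
\begin{align*}
\text{(i)}&\quad X_1\mathbf q-X_3\mathbf b=2\mathbf f+X_1\mathbf f,\\
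\text{(ii)}&\quad X_2\mathbf b=\mathbf k+X_1\mathbf k,\\
\text{(iii)}&\quad X_3\mathbf f+X_1\mathbf h=(\epsilon'+\mu)\mathbf f-\kappa\partial_x,\\
\text{(iv)}&\quad X_3\mathbf k-X_2\mathbf q=\mu\mathbf k+\kappa\mathbf b+\mathbf g+X_1\mathbf g,\\
\text{(v)}&\quad X_3\mathbf g-X_2\mathbf h=\mu\mathbf g .
\end{align*}

\emph{Case $b_z=0$.} Arrange $\mu=0$ and put $\beta=b_y$. Equation (i)$_z$ is $\beta^2+\beta=2$, so $\beta\in\{1,-2\}$. Then (ii)$_z$ gives $b_x=0$, and after changing $w$ we have $\mathbf b=\beta\partial_y$.
Next (ii)$_y$ gives $k_y=0$, and (i)$_x$ gives $(3+\beta)\tau_2=0$, so $f_x=q_x=0$. Finally (iii)$_x$ and (iv)$_y$ read
\[
\kappa=(3-\beta)h_x,\qquad(3\beta+1)g_y=-\beta\kappa .
\]
So $\kappa=g_y-h_x$ equals $-\frac34\kappa$ or $-\frac35\kappa$, a contradiction.

\emph{Case $b_z\neq0$.} Shifting $y$, rescaling $z$ and changing $w$, arrange $\mathbf b=\partial_z+\alpha\partial_x$. Put $\rho=k_y$ and $\varphi=f_y$. Equations (ii) and (i) give
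\begin{gather*}
g_z=\rho+3\alpha,\quad f_x=-3\rho-6\alpha,\quad q_x=-3\alpha,\quad g_y=\rho-\alpha\varphi,\quad g_x=\alpha(\rho-f_x),\\
h_w=-2f_w,\quad h_y=-2\varphi,\quad q_y=\epsilon'+\mu-4,\quad h_x=3\rho+\alpha(5+\mu-\varphi).
\end{gather*}
Hence $\kappa=-2\rho-(5+\mu)\alpha$. Equations (iv)$_y$, (iii)$_x$ and (v)$_y$ become
\[
2\alpha\varphi=(\mu+1)\rho=(3\mu-11)\rho+(2\mu-20)\alpha,\qquad\rho(2\varphi+4+\mu)+7\alpha\varphi=0 .
\]
In particular $(\mu-6)\rho+(\mu-10)\alpha=0$. Multiplying the last displayed equation by $2\alpha$ and eliminating $\varphi$, we get
\[
0=\rho\big((2\mu+2)\rho+(9\mu+15)\alpha\big)=-7\rho\kappa .
\]
So $\rho=0$, and consequently $\alpha\neq0$, $\varphi=0$ and $\mu=10$. Now (iii)$_w$ gives $f_w=h_w=0$. Then (v)$_x$ reads $h_x(g_z-f_x)=20g_x$, that is $135\alpha^2=120\alpha^2$. This is a contradiction.
\end{proof}

This completes the proof of Proposition \ref{P:main}.

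\subsection{Proof of Theorem \ref{T:1}}
We may assume that $\F$ is exotic. By Lemma \ref{L:normal}, it suffices to show that $\F$ is special or contains a codimension two foliation of degree at most one.
By Bertini's theorem, the restriction of $\F$ to a general linear subspace of dimension at least three is exotic, and $\F$ is special if this restriction is.
By Proposition \ref{P:main} we may thus assume that, for a general three-dimensional subspace $H$, the foliation $\F|_H$ is tangent to a holomorphic vector field $X_H\neq0$. If $n=3$ we are done.

Let $n\ge4$ and let $\ell$ be a general line. The bundle $T_\F|_\ell$ embeds with colength three in the normal bundle $\OO(1)^{n-1}$ of $\ell$.
So either it has exactly one negative summand, or it is $\OO(1)^{n-4}\oplus\OO^3$.

In the first case let $T^+_\ell$ be its non-negative part. Fix a general point $x$, two general lines $\ell,\ell'$ through $x$, and a general $H$ containing both.
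The restriction of $X_H$ to $\ell$ is a section of $T^+_\ell$. Hence
\[
T^+_\ell(x)\cap T_xH=\C X_H(x)=T^+_{\ell'}(x)\cap T_xH .
\]
Varying $H$ gives $T^+_\ell(x)=T^+_{\ell'}(x)$. So there is a saturated subsheaf of $T_\F$ which restricts to $T^+_\ell$ on general lines.
It is involutive, since there is no non-zero map from $\bigwedge^2T^+_\ell$ to a negative line bundle. Its first Chern class is at least $n-3$, so it defines a codimension two foliation of degree at most one.

In the second case restrict to a general $\PP^4$ containing $\ell$. Then $T_\F|_\ell=\OO^3$. The three tangencies of $\F$ with $\ell$ are distinct, as the leaves are not hyperplanes.
So the map $\OO^3\to\OO(1)^3$ is $\mathrm{diag}(l_1,l_2,l_3)$ in suitable bases, with the $l_i$ pairwise independent and $l_1+l_2+l_3=0$.
A hyperplane $H\supset\ell$ corresponds to a point $(h_1:h_2:h_3)$, and $X_H|_\ell$ is proportional to $(1/h_1,1/h_2,1/h_3)$. When $H$ runs through the hyperplanes containing a general plane $P\supset\ell$,
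these vectors describe a smooth conic, so they span $\C^3$. Thus the vector bundle $T_\F|_P$, of degree zero, has three generically independent sections and is trivial.
A reflexive sheaf on $\PP^m$, $m\ge3$, splits as a sum of line bundles as soon as its restriction to a hyperplane does \cite{AY}. Applying this twice, we find that $T_\F$ is trivial. By Proposition \ref{P:P4}, $\F$ is special. \qed

\section{Linear spaces of integrable forms and the proof of Theorem \ref{T:2}}\label{S:linear}

We say that a non-zero integrable form in $W$, possibly with divisorial zeros, is {\bf algebraic} if it has a rational first integral.
We will use two standard obstructions. A logarithmic form with an irrational ratio of residues is not algebraic.
Neither is a form given, on a transversal surface, by a vector field with a singular point whose eigenvalues are non-zero and have a ratio outside $\mathbb Q$.

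Foliations tangent to one-parameter groups are studied at length in \cite[Sections 4 and 5]{CLP}. For our purpose the following statement is enough, and we prove it directly.

\begin{prop}\label{P:linear}
Let $\omega$ define an exotic foliation on $\PP^3$ with $\T_1\neq0$. Assume that every vector space of integrable forms in $W$ containing $\omega$ consists of algebraic forms.
Then $\omega$ is given by one of the four normal forms.
\end{prop}

For a non-zero $X\in\T_1$, let $V_X=\{\omega'\in W\,\vert\, i_Xd\omega'=0\}$. Its elements satisfy $d\omega'\wedge d\omega'=0$, so they are integrable, and by assumption they are algebraic.
As $\T_1$ is an algebraic Lie algebra, we may take $X$ nilpotent, or diagonal with integer eigenvalues.

\subsection{Nilpotent fields}
If $X$ is nilpotent with several Jordan blocks, it kills two linear forms $y_0,y_1$ and a quadric $q$ which are algebraically independent. Then $V_X$ contains
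\begin{equation}\label{E:log}
y_0^2\,y_1\,q\left(\lambda_0\frac{dy_0}{y_0}+\lambda_1\frac{dy_1}{y_1}+\lambda_2\frac{dq}{q}\right),\qquad\lambda_0+\lambda_1+2\lambda_2=0,
\end{equation}
and these forms are not all algebraic. If there is one block, then $X=\partial_x+x\partial_y+y\partial_z$ in an affine chart. It kills $P=x^2-2y$ and $Q=x^3-3xy+3z$, and $V_X$ contains
\[
d(Q^2-P^3)+3Q\,dP-2P\,dQ+cP\,dP .
\]
At $P=Q=0$ the dual vector field has trace $-5$ and determinant $6+2c$. So these forms are not all algebraic either. Thus $\T_1$ has no non-zero nilpotent element.

\subsection{Diagonal fields}
Let $X=\sum a_ix_i\partial_{x_i}$ and put $w_i=a_i+\sum_ja_j$. The space $V_X$ is spanned by the polynomial forms $x^m\sum\lambda_i\,dx_i/x_i$ with
\[
\sum m_i=5,\qquad\sum w_i(m_i-1)=0,\qquad\sum\lambda_i=\sum w_i\lambda_i=0 .
\]
No solution $m$ has all its entries positive, for it would give logarithmic forms with irrational ratios of residues. Equivalently, no $w_i$ is zero.

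\begin{lemma}
The $w_i$ are pairwise distinct.
\end{lemma}
\begin{proof}
Three equal weights would give a constant field in $\T$, hence a nilpotent one in $\T_1$. So suppose $w_0=w_1\notin\{w_2,w_3\}$, and write $\theta_{ij}=x_idx_j-x_jdx_i$.

If $w_2=w_3$, every term of $\omega$ is a multiple of $\theta_{01}$ or of $\theta_{23}$, and both kinds occur. As $m_0+m_1$ is the same for all terms, it equals $2$ or $3$. Then there is a solution $m$ with positive entries.

So $w_2\neq w_3$. The terms which are not multiples of $\theta_{01}$ have $m_2m_3\neq0$ and $m_0+m_1=1$, and this determines $(m_2,m_3)$. Such terms occur. After a linear change of $x_0,x_1$, their sum is
$x_0x_2^{m_2}x_3^{m_3}\eta$, with $\eta$ logarithmic in $x_0,x_2,x_3$. The other terms are of the form $x_2^jG(x_0,x_1)\theta_{01}$ or $x_3^{j'}G'(x_0,x_1)\theta_{01}$, where $j,j'\le3$ are determined by the weights.
Two different kinds would force $m_2/j+m_3/j'=1$, which is impossible as $m_2+m_3=4$. So, say, only the first kind occurs. Then $x_0^{5-j}x_2^j$ is an integrating factor, a contradiction.
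\end{proof}

Hence $V_X$ consists of the forms $i_Ri_Xi_u\vol$, where $u$ is a combination of the fields $x_jx_k\partial_{x_i}$ with $w_i=w_j+w_k$. Consider the field $u$ which gives $\omega$.
If it involved only $\partial_{x_0}$ and $\partial_{x_1}$, it would be the Hamiltonian field of a cubic eigenvector $C$ of $X$, and $x_2x_3C$ would be an integrating factor.
So $u$ involves at least three of the $\partial_{x_i}$, and at least three of the weights are sums of two weights. We list the possibilities up to order and a common factor.

If all the weights are positive, each one except the smallest is a sum. We get
\begin{equation}\label{E:pos}
(1,2,3,4),\ (1,2,3,5),\ (1,2,3,6),\ (1,2,4,5),\ (1,2,4,6),\ (1,2,4,8).
\end{equation}
If the weights are $-d<0<a<b<c$, then $a\in\{b-d,c-d\}$, $b\in\{2a,c-d\}$ and $c\in\{2a,a+b,2b\}$. We get
\[
(-1,1,2,3),\ (-2,1,2,3),\ (-1,1,2,4),\ (-3,1,2,4),\ (-1,2,3,4).
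\]
If there are two weights of each sign, we may assume that both positive ones are sums. Then three of the weights are proportional to $1,2,-1$, and we get
\[
(-2,1,2,-1),\ (-1,2,4,-2),\ (-3,1,2,-1).
\]

\subsection{Proof of Proposition \ref{P:linear}}
Order the weights as listed, and work in the chart $x_0=1$ with coordinates $(x,y,z)$. There $X$ induces $X'=g_1x\partial_x+g_2y\partial_y+g_3z\partial_z$, where $g_i=w_i-w_0$.

For the five systems in the table, consider the element of $V_X$ given by $u=g_1q_1\partial_x+g_2q_2\partial_y+g_3q_3\partial_z$. The tangent field $u-X'$ vanishes at $(1,1,1)$.
Its linear part has the eigenvalue $-w_0$ in the direction of $X'$, and its transversal eigenvalues are the roots of the last column.
\[
\begin{array}{l|l|l}
(w_0,w_1,w_2,w_3) & (q_1,q_2,q_3) & \\ \hline
(-2,1,2,3) & (z,x^2,xy) & T^2+14T+60\\
(-3,1,2,4) & (z,x^2,y^2) & T^2+19T+140\\
(-1,2,3,4) & (y,z,x^2) & T^2+13T+60\\
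(-2,1,2,-1) & (yz,x^2,x) & T^2+10T+12\\
(-1,2,4,-2) & (yz,x^2,1) & T^2+8T-15
\end{array}
\]
The roots are not rational and have a non-zero rational sum, so their ratio is not rational. These systems are excluded.

For $(-1,1,2,4)$ take $u=y\partial_x+x^2\partial_y+y^2\partial_z$. It kills $G=3y^2-2x^3$, and $u(5z-2xy)=G$. On $G=1$ the leaves are graphs of an elliptic integral of the first kind, so this system is excluded too.

For $(1,2,3,4)$ the field of $\omega$ is $c_1\partial_x+c_2x\partial_y+(c_3y+c_4x^2)\partial_z$, and for $(-1,1,2,3)$ it is $c_1y\partial_x+(c_3z+c_4x^2)\partial_y+c_2xy\partial_z$, with $c_1c_2\neq0$.
Integrating with respect to $x$ gives first integrals $P,Q$ of $u$, of degrees at most $2$ and $3$, such that $X'$ kills $P^3/Q^2$. So $PQ$ gives an integrating factor.

In the remaining systems there are exactly three monomials, and we can scale their coefficients to one. For $(1,2,3,5)$ we have $u=\partial_x+x\partial_y+xy\partial_z$. A first integral is $(2z-y^2)/(x^2-2y)^2$, and there is again an integrating factor.
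The other four systems of \eqref{E:pos} have the first integrals $P^{\deg Q}/Q^{\deg P}$ below.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
u & P & Q\\ \hline
\partial_x+x\partial_y+y^2\partial_z & x^2-2y & x^5-5x^3y+\frac{15}{2}xy^2-\frac{15}{2}z\\
\partial_x+x^2\partial_y+y\partial_z & x^3-3y & x^4-4xy+4z\\
\partial_x+x^2\partial_y+xy\partial_z & x^3-3y & x^5-5x^2y+10z\\
\partial_x+x^2\partial_y+y^2\partial_z & x^3-3y & x^7-7x^4y+14xy^2-14z
\end{array}
\]
These are instances of the four normal forms. Finally, for $(-3,1,2,-1)$ we have $u=yz\partial_x+x^2\partial_y+y\partial_z$. Its first integrals are those of the first row with $(x,y,z)$ replaced by $(z,x,y^2/2)$.
This is again the normal form $(2,5)$. \qed

\subsection{Proof of Theorem \ref{T:2}}
Let $\Sigma\subset\IW$ be the closure of a component of the space of foliations whose very general element is algebraic.
The pairs $([\omega],[F])$ with $\deg F=j$ and $F\mid\omega\wedge dF$ form a closed set. Hence so do the forms admitting infinitely many such $[F]$.
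For some $j$ this set contains $\Sigma$. By the theorem of Darboux and Jouanolou \cite{J}, a form with infinitely many invariant hypersurfaces is algebraic. So every element of $\Sigma$ is algebraic.

Let $[\omega]\in\Sigma$ have no divisorial zeros and lie on no other component of $\IW$. Then every linear subspace of $\IW$ through $[\omega]$ lies in $\Sigma$, and thus consists of algebraic forms.

If $\omega$ is not exotic, then $\omega=F_1\cdots F_s\sum\lambda_i\,dF_i/F_i$. As the $\lambda_i$ can be varied subject only to $\sum\lambda_i\deg F_i=0$, we must have $s=2$.
So $[\omega]$ lies in $\mathrm{Rat}(1,4)$ or $\mathrm{Rat}(2,3)$.

If $\omega$ is exotic, we claim that it is given by a normal form. By Theorem \ref{T:1} we may assume that its foliation contains a codimension two foliation of degree at most one.
In degree zero the latter is given by a linear projection to $\PP^2$. In degree one, by \cite[Theorem 6.2]{LPT}, it is either the linear pull-back of a holomorphic vector field on $\PP^3$,
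or it is given by a map $(y_0:y_1:q)$ to $\PP(1,1,2)$ with irreducible general fiber. In the last case the map $(y_0,y_1,q)$ is a submersion in codimension one, since the degree is exactly one.
So $\omega$ is the pull-back of a form of weighted degree five. These pull-backs make up a vector space of integrable forms containing \eqref{E:log}, which is impossible.
In the other cases $\omega$ is the linear pull-back of a form on $\PP^3$ to which Proposition \ref{P:linear} applies. This proves the claim.

Thus a dense open subset of $\Sigma$ is covered by the six irreducible subvarieties of $\IW$ in the statement, and $\Sigma$ is one of them.
By (B) there are at most $18+6$ components. By (C) there are exactly $24$, so the six subvarieties are distinct components. \qed

\medskip

The argument uses degree three in an essential way: the curve $Y$ lies on two quadrics without common factor, so its degree is at most four.
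For an algebraically integrable foliation of degree $d$ with three non-reduced fibers, the same construction gives a tangent vector field of degree $d-1$.
We do not know whether it leads to a classification for $d\ge4$.

\begin{thebibliography}{9}

\bibitem{AY} T. Abe and M. Yoshinaga, \emph{Splitting criterion for reflexive sheaves}, Proc. Amer. Math. Soc. 136 (2008), 1887--1891.

\bibitem{CD} D. Cerveau and J. D\'eserti, \emph{Feuilletages et actions de groupes sur les espaces projectifs}, M\'em. Soc. Math. Fr. 103 (2005).

\bibitem{CL} D. Cerveau and A. Lins Neto, \emph{Irreducible components of the space of holomorphic foliations of degree two in $\mathbf{CP}(n)$, $n\ge3$}, Ann. of Math. 143 (1996), 577--612.

\bibitem{CL3} D. Cerveau and A. Lins Neto, \emph{A structural theorem for codimension-one foliations on $\PP^n$, $n\ge3$, with an application to degree-three foliations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 12 (2013), 1--41.

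\bibitem{CLP} R. C. da Costa, R. Lizarbe and J. V. Pereira, \emph{Codimension one foliations of degree three on projective spaces}, Bull. Sci. Math. 174 (2022); arXiv:2102.10608.

\bibitem{J} J.-P. Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem{LPT} F. Loray, J. V. Pereira and F. Touzet, \emph{Foliations with trivial canonical bundle on Fano $3$-folds}, Math. Nachr. 286 (2013), 921--940; arXiv:1112.3871.

\bibitem{LPT2} F. Loray, J. V. Pereira and F. Touzet, \emph{Deformation of rational curves along foliations}, arXiv:1712.08330.

\bibitem{PP} J. V. Pereira and C. Perrone, \emph{Germs of integrable forms and varieties of minimal degree}, arXiv:0907.4358.

\end{thebibliography}

\end{document}
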